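\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\S{{\mathcal S}}
\def\U{{\mathcal U}}
\def\RR{{\mathbb R}}
\def\f{{\varphi}}
\def\l{{\lambda}}
\def\e{{\varepsilon}}
\def\om{{\omega}}
\def\Om{{\Omega}}
\def\x{{\bf x}}
\def\p{{\bf p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ben}{\begin{equation}}
\newcommand{\een}{\end{equation}}

\title{\Huge{Entropy of excitations in\\ interacting quantum field theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, non-perturbatively, vacuum relative entropies on the wedge algebras of interacting quantum fields. For particle states of a massive theory in any spacetime dimension, the relative entropy is the modular energy of the particles in the wedge minus their von Neumann entropy. The error vanishes in the dilute limit and, for scattering states, at large times. The wave functions may cross the boundary. For coherent states of canonical models, including weakly coupled $P(\phi)_2$, we obtain an exact formula.
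\end{abstract}

\section{Introduction}
The local algebras of Quantum Field Theory have no density matrices, and the information carried by a state $\f$ is measured by its relative entropy $S(\f\|\om)$ with respect to the vacuum $\om$ \cite{Ar}. For the wedge $W=\{x: x_1>|x_0|\}$ one expects, following Casini \cite{Ca}, that
\ben\label{casini}
S(\f\|\om)=\Delta K-\Delta S\ .
\een
Here $\Delta K$ is $2\pi$ times the boost energy contained in $W$, and $\Delta S$ is the excess of entanglement entropy over the vacuum. Neither term is defined a priori.

Longo \cite{L} computed $S(\f\|\om)$ for the coherent states of the free scalar field, where $\Delta S$ is absent; see also \cite{CGP,CLR}. He proposed to go on to non-coherent states and to interacting models. For the first problem there are now series expansions \cite{LLR}, upper bounds \cite{FS} and computations for quasi-free states of free fields, see \cite{F}. For the second, coherent states of the $\phi^4$ model have been treated in perturbation theory \cite{FMP}. In a general theory, convexity and variational properties of the entropy are known \cite{CF,HL}. In the physics literature, $\Delta S$ has been computed for particle states of free fields \cite{MMR,Ca,CDDS}, and the answer is argued in \cite{CDDS} to be universal. We know of no rigorous computation that exhibits this term in an interacting theory.

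We deal here with both problems. Our main results are Theorems \ref{dilute} and \ref{scatt}. They hold in any local theory with the Bisognano--Wichmann property and an isolated, spinless, massive particle, whatever the interaction. Let $K$ be $2\pi$ times the boost generator, and let $\f$ be the outgoing scattering state with Fock wave function $\psi$ in a natural dense set. On the wedge $W$ translated to time $t\to+\infty$ we find
\[
S(\f\|\om)=2\pi t\,(\psi,d\Gamma(\theta P_1)\psi)+\Re(\psi,d\Gamma(\theta K)\psi)+{\rm Tr}\,\rho\log\rho+o(1)\ .
\]
Here $\theta$ is the one-particle projection onto $p_1>0$, and $\rho$ is the reduced density matrix of the outgoing particles with $p_1>0$. So \eqref{casini} holds asymptotically with a genuine von Neumann entropy, and Araki's entropy detects the entanglement produced by the $S$-matrix. Theorem \ref{dilute} is the corresponding formula for widely spread wave packets at a fixed time. It yields the half-space version of the formulas of \cite{CDDS}.

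For coherent states we get an exact result (Theorem \ref{coh} and Proposition \ref{pphi}). In the weakly coupled $g\phi^4_2$ model with bare mass $m_0$, if $\f$ is obtained by shifting the time zero field by $k$ and the momentum by $h$, then
\[
S(\f\|\om)=\pi\int_0^\infty x\Big(h^2+k'^2+\big(m_0^2+12g\,\om(:\!\phi^2\!:)\big)k^2+2gk^4\Big)dx\ .
\]
The functions $h$ and $k$ need not vanish at the boundary.

The main difficulty with particle states is that the entropy term is of order one, while the energy term diverges. The part of the state near the boundary has small norm, but it cannot be discarded. We shall use that the relative entropy is almost a quadratic form in the state vector. It is then enough to know it on sums of two monomials, and two monomials always leave some slab near the boundary empty.

\section{Modular theory preliminaries}
Let $\A$ be a local net of von Neumann algebras on $\RR^{d+1}$, $d\geq1$, acting on a Hilbert space $\H$. It is covariant under a positive energy representation $U$ of the Poincar\'e group, with $U(x)=e^{i(x_0H-\x\cdot{\bf P})}$. The vacuum vector $\Om$ is invariant, cyclic for the union of the double cone algebras, and cyclic and separating for $\M=\A(W)$. We put $\om=(\Om,\cdot\,\Om)$. Scalar products are linear in the second entry, and $C$ denotes constants that may change from line to line.

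Let $\Delta$ be the modular operator of $(\M,\Om)$, $K=-\log\Delta$, and let $\Lambda(s)$ be the boosts preserving $W$. Borchers' theorem \cite{Bo} gives
\ben\label{bor}
\Delta^{-is}U(x)\Delta^{is}=U(\Lambda(2\pi s)x)\ .
\een
We write $\M_x=U(x)\M U(x)^*$ and $K_x=U(x)KU(x)^*$. With $e_0,\dots,e_d$ the standard basis, a real subscript $a$ stands for $ae_1$. From Section \ref{gen} on we also assume:
\begin{itemize}
\item[(BW)] $\Delta^{-is}=U(\Lambda(2\pi s))$.
\item[(M)] On $\Om^\perp$, the mass spectrum is contained in $\{m\}\cup[m_1,\infty)$, with $0<m<m_1$. On the mass $m$ subspace $\H_1$, $U$ is irreducible with spin zero.
\end{itemize}
Property (BW) holds for nets generated by Wightman fields \cite{BW}. Interacting examples with (M) are the weakly coupled $P(\phi)_2$ and $\phi^4_3$ models \cite{GJS,FO,Bu}. Under (BW) we have, on the smooth vectors for $U$,
\ben\label{Kx}
K_x=K-2\pi(x_1H-x_0P_1)\ .
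\een
The next lemma is well known; for \eqref{clus} compare \cite{Fr}.

\begin{lemma}\label{an}
If $r\geq0$, $0\leq\e\leq1/2$ and $\xi\in D(\Delta^\e)$, then
\ben\label{cont}
\Delta^\e U(re_1)\xi=e^{-r\sin(2\pi\e)H-ir\cos(2\pi\e)P_1}\Delta^\e\xi\ .
\een
If {\rm (M)} holds, then for $A\in\M_r$ and $A'\in\M'_{-r}$
\ben\label{quarter}\|\Delta^{1/4}(A-\om(A))\Om\|\leq e^{-mr}\|A\|,\quad \|\Delta^{-1/4}(A'-\om(A'))\Om\|\leq e^{-mr}\|A'\|\ ,
\een
and for $A\in\M_{a+r}$ and $A'\in\M_a'$
\ben\label{clus}
|\om(AA')-\om(A)\om(A')|\leq e^{-mr}\|A\|\,\|A'\|\ .
\een
\end{lemma}
\begin{proof}
For $0\leq\Im s\leq1/2$, the imaginary part of $\Lambda(2\pi s)e_1$ lies in the closed forward cone. So $\Delta^{-is}U(re_1)\xi=U(\Lambda(2\pi s)re_1)\Delta^{-is}\xi$ continues analytically to $s=i\e$, which gives \eqref{cont}. Take $\e=1/4$ and recall that $\|\Delta^{1/4}A_0\Om\|\leq\|A_0\|$ for $A_0\in\M$. This gives the first bound in \eqref{quarter}, and the second is symmetric. For \eqref{clus}, let $a=0$ and write $\om(A'A)=(\Delta^{-1/4}A'^*\Om,\Delta^{1/4}A\Om)$.
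\end{proof}

For $\Phi\in\H$, let $\f$ be the state given by $\Phi/\|\Phi\|$. We set
\[
\S_x(\Phi)=\|\Phi\|^2\,S(\f|_{\M_x}\|\om|_{\M_x})\ ,\qquad \S=\S_0\ ,\qquad \S_x(0)=0\ ,
\]
and define $\S'_x$ in the same way with $\M_x'$. By monotonicity, $\S_a$ decreases and $\S_a'$ increases with $a$.

We recall the \emph{sum rule} of Ceyhan and Faulkner \cite[Lemma 1]{CF}. Suppose that $\Phi$ has finite mean energy, and that $\S_x(\Phi)$ and $\S'_x(\Phi)$ are finite for one $x$. Then they are finite for all $x$ and, if $y=x+\frac\delta2(e_1\pm e_0)$,
\ben\label{sum}
\big(\S_x(\Phi)-\S_y(\Phi)\big)+\big(\S'_y(\Phi)-\S'_x(\Phi)\big)=\pi\delta\,(\Phi,(H\mp P_1)\Phi)\ .
\een
(For the lower sign, the cited lemma is applied to the commutants.) Both brackets are non-negative when $\delta\geq0$.

The following lemma says that $\S$ is almost a quadratic form. The idea comes from the continuity argument of Alicki and Fannes \cite{AF}.

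\begin{lemma}\label{polar}
The vectors with $\S(\Phi)<\infty$ form a linear space. Let $\Psi_0,\dots,\Psi_q$ belong to it, with norms at most $C$. Let $\Psi=\sum\e_\alpha\Psi_\alpha$, where $\e_0=1$ and $\e_\alpha=\e\in(0,1/2)$ for $\alpha\neq0$. Then
\ben\label{pol}
\S(\Psi)=\S(\Psi_0)+\sum_{(\alpha,\beta)\neq(0,0)}\frac{\e_\alpha\e_\beta}{4}\big(\S(\Psi_\alpha+\Psi_\beta)-\S(\Psi_\alpha-\Psi_\beta)\big)+O(\e|\log\e|)\ ,
\een
with a constant depending only on $q$ and $C$. The same holds for $\S_x$ and $\S'_x$.
\end{lemma}
\begin{proof}
Given finitely many vectors $\Phi_i$, put $p_i=\|\Phi_i\|^2$, $p=\sum p_i$ and $\bar\f=p^{-1}\sum(\Phi_i,\cdot\,\Phi_i)$. Donald's identity \cite[Ch. 5]{OP} reads
\[
\sum\S(\Phi_i)=p\,S(\bar\f\|\om)+\sum p_iS(\f_i\|\bar\f)\ .
\]
As $p_i\f_i\leq p\bar\f$, the last sum lies between $0$ and $\sum p_i\log(p/p_i)$. With the parallelogram law, this gives the first statement.

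Formula \eqref{pol} holds with no error if $\S$ is replaced by any Hermitian form, in particular by $\Phi\mapsto(\Phi,x\Phi)$ with $x=x^*\in\M$. Moving the negative terms to the left, we get two decompositions of the same positive functional. In each of them all the $p_i$ but one are $O(\e)$, so $\sum p_i\log(p/p_i)=O(\e|\log\e|)$.
\end{proof}

\section{Entropy of coherent states}
Neither (BW) nor (M) is used in this section.

\subsection{Canonical models}
We call the theory \emph{canonical} if there are unitaries $V(h,k)$, for real $h,k\in C_c^\infty(\RR^d)$, with the following properties.
\begin{itemize}
\item[$(a)$] The map $(h,k)\mapsto V(h,k)$ is a projective representation of the additive group.
\item[$(b)$] $V(h,k)$ belongs to $\M_a$ if $h,k$ are supported in $x_1>a$, and to $\M_a'$ if they are supported in $x_1<a$.
\item[$(c)$] There is a continuous function $\U$, with $\U(0)=0$, such that $\Phi=V(h,k)\Om$ satisfies
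\[
(\Phi,H\Phi)=\int T\,d\x\ ,\quad (\Phi,P_1\Phi)=-\int h\,\partial_1k\,d\x\ ,\quad T=\tfrac12h^2+\tfrac12|\nabla k|^2+\U(k)\ .
\]
\end{itemize}
The free field is canonical, with $\U(k)=m^2k^2/2$. We now fix $\Phi=V(h,k)\Om$.

\begin{lemma}\label{fin}
$\S_x(\Phi)$ and $\S'_x(\Phi)$ are finite for all $x$.
\end{lemma}
\begin{proof}
We argue as for the Bekenstein-type bound \cite{L2}. After moving the origin, $V(h,k)\in\M\cap\M_L'$ for some $L>0$. Then $\S'(\Phi)=0$ and, by monotone convergence,
\[
\S(\Phi)=(\Phi,K\Phi)=\lim_{\e\downarrow0}\frac{1-\|\Delta^\e\Phi\|^2}{2\e}\ .
\]
The vector $\zeta=U(-Le_1)\Phi$ is the image of $\Om$ under a unitary of $\M'$, so $\|\Delta^{-\e}\zeta\|\leq1$. By \eqref{cont},
\[
\|\Delta^\e\Phi\|\geq\big|(\Delta^\e\Phi,U(Le_1)\Delta^{-\e}\zeta)\big|=\big|(\Phi,e^{-L\sin(2\pi\e)H+iL(1-\cos2\pi\e)P_1}\Phi)\big|=1+O(\e)\ ,
\]
because $\Phi$ has finite mean energy. So $\S(\Phi)<\infty$, and the sum rule applies.
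\end{proof}

The idea of the next proof is to extend the state behind the boundary at the least cost in null energy. It is due to Wall \cite{Wa}.

\begin{lemma}\label{ramp}
For $\delta>0$ we have
\[
\S_a(\Phi)-\S_{a+\delta}(\Phi)\leq2\pi\delta\int_{x_1>a}T\,d\x\ ,\qquad
\S'_{a+\delta}(\Phi)-\S'_a(\Phi)\leq2\pi\delta\int_{x_1<a+\delta}T\,d\x\ .
\]
\end{lemma}
\begin{proof}
Let $\nabla_\perp$ be the gradient in $x_2,\dots,x_d$, and put
\[
T_\pm=\tfrac12(h\pm\partial_1k)^2+\tfrac12|\nabla_\perp k|^2+\U(k)\ .
\]
Then $T_++T_-=2T$ and $(\Phi,(H\mp P_1)\Phi)=\int T_\pm$.

Let $0\leq\chi(x_1)\leq1$ be smooth, equal to $0$ for $x_1\leq a-2\e$ and to $1$ for $x_1\geq a-\e$. Set $\Phi_\pm=V(\chi h\mp\chi'k,\chi k)\Om$. By $(a)$ and $(b)$, the vectors $\Phi_\pm$ and $\Phi$ give the same state on $\M_a$. Moreover
\[
(\chi h\mp\chi'k)\pm\partial_1(\chi k)=\chi(h\pm\partial_1k)\ .
\]
So $(\Phi_\pm,(H\mp P_1)\Phi_\pm)\to\int_{x_1>a}T_\pm$ as $\e\to0$.

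Let $y=ae_1+\frac\delta2(e_1+e_0)$, so that $\M_a\supset\M_y\supset\M_{a+\delta}$. Apply \eqref{sum} to $\Phi_+$ for the first inclusion and to $\Phi_-$ for the second. We get
\[
\S_a(\Phi)-\S_y(\Phi)\leq\pi\delta\int_{x_1>a}T_+\ ,\qquad \S_y(\Phi)-\S_{a+\delta}(\Phi)\leq\pi\delta\int_{x_1>a}T_-\ .
\]
Their sum is the first inequality. The second is obtained by exchanging left and right.
\end{proof}

\begin{theorem}\label{coh}
In a canonical theory, the state $\f$ given by $V(h,k)\Om$ has the following relative entropy on $\A(W)$:
\[
S(\f\|\om)=\pi\int_{x_1>0}x_1\Big(h^2+|\nabla k|^2+2\,\U(k)\Big)d\x\ .
\]
\end{theorem}
\begin{proof}
By \eqref{sum}, used twice, the left hand sides in Lemma \ref{ramp} add up to $2\pi\delta\int T$. Therefore
\[
2\pi\delta\int_{x_1>a+\delta}T\ \leq\ \S_a(\Phi)-\S_{a+\delta}(\Phi)\ \leq\ 2\pi\delta\int_{x_1>a}T\ .
\]
So $\frac{d}{da}\S_a(\Phi)=-2\pi\int_{x_1>a}T$. As $\S_a(\Phi)=0$ for large $a$, the formula follows by integration.
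\end{proof}

\subsection{The $P(\phi)_2$ models}
Let $Q$ be a real polynomial bounded below, and let $H_0$ be the free Hamiltonian with mass $m_0$ in $d=1$. Consider
\[
H_l=H_0+g\int_{-l}^l:\!Q(\phi)\!:dx-E_l\ ,
\]
where $E_l$ is chosen so that the ground state $\Om_l$ has energy zero. In the Schr\"odinger representation $\Om_l$ is a positive function. Put $\om_l=(\Om_l,\cdot\,\Om_l)$. We shall use the following known facts, valid for small $g\geq0$.
\begin{itemize}
\item[$(i)$] $C^\infty(H_0)$ is a core for $H_l$. For local $A$, $e^{itH_l}Ae^{-itH_l}$ is local and independent of $l$ for large $l$. This defines the time evolution $\alpha_t$ \cite{Ro,GJ}.
\item[$(ii)$] The spectral gap of $H_l$ is bounded below uniformly in $l$, and $\om_l\to\om$ on local operators \cite{GJS}.
\item[$(iii)$] On each bounded interval, the law of the time zero field in $\om_l$ has a density with respect to the free one. For some $p>1$, this density is bounded in $L^p$ uniformly in $l$ \cite{Ne}.
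\end{itemize}

\begin{proposition}\label{pphi}
For small $g$ the model is canonical, with $V(h,k)=e^{i(\phi(h)-\pi(k))}$ and
\[
\U(k)=\om\big(:\!\tilde Q(\phi+k)\!:-:\!\tilde Q(\phi)\!:\big)\ ,\qquad \tilde Q(u)=\tfrac12m_0^2u^2+gQ(u)\ .
\]
\end{proposition}
\begin{proof}
Only $(c)$ needs a proof. All test functions will be supported in a fixed interval. In the free measure, the $L^q$ norms of $:\!\phi^j\!:(u)$, $q<\infty$, are $O(\|u\|_\infty)$. By $(iii)$, $\|:\!\phi^j\!:(u)\Om_l\|\leq C\|u\|_\infty$. By $(ii)$ and translation invariance, the means converge to a constant times $\int u$. This constant is the meaning of $\om(:\!\phi^j\!:)$.

The unitary $V=V(h,k)$ preserves $C^\infty(H_0)$. On this domain, for large $l$, we have $V^*H_lV=H_l+R$ with
\[
R=\pi(h)-\phi(k'')+\int\Big(\tfrac12h^2+\tfrac12k'^2+:\!\tilde Q(\phi+k)\!:-:\!\tilde Q(\phi)\!:\Big)dx\ .
\]
By $(i)$, $H_lV\Om_l=VR\,\Om_l$ whenever $\Om_l$ is in the domain of each term of $R$. This is the case if $h=0$.

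Take $h=0$ and replace $k$ by $sk$. The mean energy of $V\Om_l$ is then a non-negative polynomial in $s$, vanishing at $0$, whose quadratic coefficient is at most $C\|k\|^2_{C^1}$. The gap gives
\[
\limsup_{s\to0}s^{-2}\big(1-|\om_l(e^{-is\pi(k)})|^2\big)\leq C\|k\|^2_{C^1}\ .
\]
As $\om_l(e^{-is\pi(k)})$ is real, we get $\|\pi(k)\Om_l\|\leq C\|k\|_{C^1}$ and $\om_l(\pi(k))=0$.

So, for any $h$ and $k$, the law of $H_l$ in the vector $V\Om_l$ has mean $\om_l(R)$ and uniformly bounded second moment. Its characteristic function converges to $\om(V^*\alpha_t(V))$, by $(i)$ and $(ii)$. Hence $(V\Om,HV\Om)=\lim\om_l(R)=\int T$.

Finally, let $h_x,k_x$ be the translates of $h,k$ by $x$. By the Weyl relations,
\[
(V\Om,e^{-ixP_1}V\Om)=e^{ix\int hk'+O(x^2)}\,\om\big(V(h_x-h,k_x-k)\big)\ .
\]
In the state $\om$, the operator $\phi(h_x-h)-\pi(k_x-k)$ has mean zero and second moment $O(x^2)$, by the above bounds. So the last factor is $1+O(x^2)$, and $(V\Om,P_1V\Om)=-\int hk'$.
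\end{proof}
For $Q(u)=u^4$ the vacuum is even, and we get the formula in the introduction.

\section{A general formula for separated excitations}\label{gen}
From now on we assume (BW) and (M).

Let $\f$ be the state of $\M$ given by a unit vector $\Phi$. We denote by $\nu_\f$ the spectral measure of $-\log\Delta_{\Om,\Phi}$ in $\Phi$, where $\Delta_{\Om,\Phi}$ is the relative modular operator. Its mean is $S(\f\|\om)$, and $\int e^{-k}d\nu_\f\leq1$. Its characteristic function is
\ben\label{char}
\hat\nu_\f(s)=\f\big((D\f:D\om)_s\big)=\big(\Phi,(d\f'/d\om)^{is}\Phi\big)\ .
\een
In the last expression, $\Phi$ may be a vector representing $\f$ in any faithful normal representation of $\M$, $\f'$ is the state of $\Phi$ on the commutant, and $d\f'/d\om$ is the spatial derivative. If $\chi'$ is a faithful normal state of the commutant, then
\ben\label{spat}
(d\f'/d\om)^{is}=(D\f':D\chi')_s\,(d\chi'/d\om)^{is}\ .
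\een
See \cite{Co} and \cite[Ch. 4, 5]{OP}. Imaginary powers are taken to be zero on kernels.

\begin{lemma}\label{coc}
Let $\f,\chi$ be normal states of a von Neumann algebra, with $\chi$ faithful, and let $w_s=(D\f:D\chi)_s$. If $\Phi$ represents $\f$, then
\[
\|w_s^*\Phi-\Phi\|\leq6\|\f-\chi\|^{1/2}\ ,\qquad |s|\leq1\ .
\]
As a consequence, for any two normal states of $\M$,
\[
|\hat\nu_{\f_1}(s)-\hat\nu_{\f_2}(s)|\leq8\|\f_1-\f_2\|^{1/2}\ ,\qquad |s|\leq1\ .
\]
\end{lemma}
\begin{proof}
The norm $\|w_s^*\Phi-\Phi\|$ depends only on $\f$ and $\chi$. So we may take the representatives $\Phi$, $X$ of $\f$, $\chi$ in a natural cone. Then
\[
\|\Phi-X\|^2\leq\|\f-\chi\|\ ,\qquad \Phi=\Delta_{\Phi,X}^{1/2}X\ ,\qquad w_sX=\Delta_{\Phi,X}^{is}X\ .
\]
For $u\geq0$ and $|s|\leq1$ we have $2\Re(1-u^{2is})\leq16(u-1)^2$. As $w_s$ is a contraction,
\[
\|w_s^*X-X\|^2\leq2\Re(X,(1-w_s)X)\leq16\|\Phi-X\|^2\ .
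\]
This gives the first bound. If $\f_2$ is faithful, the second follows from \eqref{char} and the chain rule $(D\f_1:D\om)_s=(D\f_1:D\f_2)_s(D\f_2:D\om)_s$. In general, compare both states with a faithful one tending to $\f_2$.
\end{proof}

We need to control the tail of $\nu_\f$. For a smooth vector $\Phi$, put
\[
\|\Phi\|_*=\sum_{X,Y\in\{1,K,H,P_1\}}\|XY\Phi\|+\sup_{R\geq1}\ \inf_{A\in\M_{-R}}\Big(e^{-R}\|A\|+R^6\|\Phi-A\Om\|\Big)\ .
\]
We have
\ben\label{transl}
\|U(x)\Phi\|_*\leq C(1+|x|)^6\|\Phi\|_*\ .
\een
Indeed, the first sum is estimated by \eqref{Kx}. In the second term we take $A=0$ if $R\leq2(1+|x_0|+|x_1|)$, and otherwise we translate an element of $\M_{-R/2}$.

\begin{lemma}\label{tail}
If $\|\Phi\|=1$, then $\int k^2d\nu_\f\leq C\|\Phi\|_*^2$. In particular $\S(\Phi)\leq C\|\Phi\|\,\|\Phi\|_*$ for every smooth $\Phi$.
\end{lemma}
\begin{proof}
We have $\nu_\f(k<-\tau)\leq e^{-\tau}$, so only the right tail matters. Let $\tau\geq1$, and let $E$ be the spectral projection of $\Delta_{\Om,\Phi}$ for the interval $(0,e^{-\tau})$.

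For $b'\in\M'$ and $x\in\M$ we have $(b'\Om,x\Phi)=(s(\f)x^*\Om,b'^*\Phi)$, with $s(\f)$ the support of $\f$. So $|(b'\Om,\zeta)|\leq\|b'\|\,\|\Delta_{\Om,\Phi}^{1/2}\zeta\|$ for $\zeta$ in $\M\Phi$, and hence in its closure for the graph norm. Taking $\zeta=Eb'\Om$, we get
\ben\label{tb}
\nu_\f(k>\tau)^{1/2}=\|E\Phi\|\leq\|\Phi-b'\Om\|+e^{-\tau/2}\|b'\|\ .
\een
Now let $L=\|\Phi\|_*$ and $R=\tau^{1/4}$. Choose $A\in\M_{-R}$ with $\|A\|\leq2Le^R$ and $\|\Phi-A\Om\|\leq2LR^{-6}$. Fix $u\in C_c^\infty(-\frac12,\frac12)$, with $0\leq u\leq1$ and $u=1$ near $0$.

Let $A_\tau$ be the average of $A$ over the modular group $\sigma$ of $\M_{-R}$ such that $A_\tau\Om=u(K_{-R}/\tau)A\Om$. By the Paley--Wiener theorem, $A_\tau$ is entire for $\sigma$ and $\|\sigma_{\pm i/2}(A_\tau)\|\leq Ce^{\tau/4}\|A\|$. By Tomita's theorem, $A_\tau\Om=b'\Om$ with $b'\in\M_{-R}'\subset\M'$ and $\|b'\|\leq CLe^{R+\tau/4}$. Moreover, by \eqref{Kx},
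\[
\|\Phi-b'\Om\|\leq C\tau^{-2}\|K_{-R}^2\Phi\|+\|\Phi-A\Om\|\leq CL\tau^{-3/2}\ .
\]
So \eqref{tb} gives $\nu_\f(k>\tau)\leq CL^2\tau^{-3}$, and the lemma follows.
\end{proof}

We shall consider quantities depending on a parameter $\l\to\infty$. They are called \emph{moderate} if they are $O(\l^N)$ for some $N$, and \emph{negligible} if they are $O(\l^{-N})$ for every $N$. We write $\approx$ for equality up to a term of negligible norm. All bounds are meant to be uniform in the summation indices.

\begin{lemma}\label{mean}
Suppose that two probability measures on $\RR$ have moderate second moments, and that their characteristic functions differ negligibly, uniformly on $[0,1]$. Then their means differ negligibly.

In particular, $\S(\Phi_1)\approx\S(\Phi_2)$ if $\Phi_1\approx\Phi_2$, $\|\Phi_1\|\to1$, and $\|\Phi_1\|_*$, $\|\Phi_2\|_*$ are moderate.
\end{lemma}
\begin{proof}
We have $|k-s^{-1}\sin sk|\leq sk^2$. Integrate this with $s=\l^{-N}$, for arbitrary $N$. The second statement then follows by Lemmas \ref{coc} and \ref{tail}.
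\end{proof}

For a vector $X$ in a tensor product of two Hilbert spaces, let $\rho$ be the reduced density matrix of $X/\|X\|$. We set
\[
\E(X)=-\|X\|^2\,{\rm Tr}\,\rho\log\rho\ .
\]
If $X$ and $Y$ have bounded norms and Schmidt ranks at most $N$, and $\|X-Y\|\leq\delta\leq1/2$, then Fannes' inequality \cite[Ch. 1]{OP} gives
\ben\label{fannes}
|\E(X)-\E(Y)|\leq C\delta\log(N/\delta)\ .
\een

\begin{proposition}\label{sep}
Let $r\geq c\l^\gamma$, with $c,\gamma>0$. Let $A_i,A_i'$, $i\leq N$, be bounded operators such that $N$, $\|A_i\|$, $\|A_i'\|$ and $\|KA_i\Om\|$ are moderate. Suppose that the distances of $A_i$ from $\M_r$, and of $A_i'$ from $\M_{-r}'$, are negligible. If $\Phi\approx\sum A_iA_i'\Om$ and $\|\Phi\|_*$ is moderate, then
\[
\S(\Phi)\approx\big(\tilde\Phi,(K\otimes1)\tilde\Phi\big)-\E(\tilde\Phi)\ ,\qquad \tilde\Phi=\sum A_i\Om\otimes A_i'\Om\ .
\]
\end{proposition}
\begin{proof}
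By \eqref{clus}, uniformly for $x$ in the unit ball of $\M$,
\ben\label{prod}
(\Phi,x\Phi)\approx\sum_{i,j}\om(A_i^*xA_j)\,\om(A_i'^*A_j')=\big(\tilde\Phi,(x\otimes1)\tilde\Phi\big)\ .
\een
In particular $\|\Phi\|^2\approx\|\tilde\Phi\|^2$. Fix a large $q$. If $\|\tilde\Phi\|\leq\l^{-q}$, both sides of our formula are $O(\l^{C-q})$ with $C$ independent of $q$, by Lemma \ref{tail}. Otherwise we may divide by $\|\tilde\Phi\|$ and keep the hypotheses. So we can assume that $\|\tilde\Phi\|=1$.

Let $\tilde\f$ be the state of $\tilde\Phi$ on $\M=\M\otimes1$. By \eqref{prod} and Lemma \ref{coc}, $\hat\nu_\f\approx\hat\nu_{\tilde\f}$ on $[0,1]$.

Let $\rho$ be the reduced density matrix of $\tilde\Phi$ on the second factor, and $\mathcal L$ its support. We regard $\M$ as acting on $\H\otimes\mathcal L$, with commutant $\M'\otimes B(\mathcal L)$. On this commutant, $\tilde\Phi$ gives the state
\[
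\tilde\f'=\sum_{i,j}\om(A_i^*\cdot A_j)\otimes(A_i'\Om,\cdot\,A_j'\Om)\ .
\]
By \eqref{clus} again, $\om(A_i^*\cdot A_j)\approx\om(A_i^*A_j)\,\om$ in the predual of $\M'$. So $\tilde\f'\approx\chi'$, where $\chi'=\om\otimes{\rm Tr}(\rho\,\cdot)$.

The state $\chi'$ is faithful and $d\chi'/d\om=\Delta^{-1}\otimes\rho$. By \eqref{char}, \eqref{spat} and Lemma \ref{coc},
\[
\hat\nu_{\tilde\f}(s)\approx\big(\tilde\Phi,(e^{isK}\otimes\rho^{is})\tilde\Phi\big)\ ,\qquad 0\leq s\leq1\ .
\]
The right hand side is the characteristic function of $K\otimes1+1\otimes\log\rho$ in $\tilde\Phi$. This operator has a moderate second moment, because ${\rm Tr}\,\rho(\log\rho)^2\leq N$. We conclude by Lemmas \ref{tail} and \ref{mean}.
\end{proof}

\section{Entropy for particles crossing the boundary}
\subsection{Dilute states}
We identify $\H_1$ with $L^2$ of the mass shell. Let $\Gamma$ be the Bose Fock space over $\H_1$, with vacuum $\Om^\circ$ and creation operators $a^*(\xi)$.

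Let $\C$ be the linear span of the operators $\int u(x)U(x)AU(x)^*dx$, where:
\begin{itemize}
\item $A$ is local and norm smooth under the Poincar\'e group;
\item $u$ is a Schwartz function such that the energy-momentum transfer is confined to a compact subset of $\{p:\ p_0>0,\ 2m/3<\sqrt{p^2}<\min(m_1,4m/3)\}$.
\end{itemize}
The elements of $\C$ are almost local: their distance from the algebra of the double cone of radius $R$ centred at the origin is $O(R^{-\infty})$. The space $\C$ is stable under commutators with $K$, $H$ and $P_1$. For $B,B_1\in\C$ we have
\ben\label{cre}
B\Om\in\H_1\ ,\qquad B^*\Om=0\ ,\qquad B_1B\Om\perp\H_1\ .
\een
Every $C_c^\infty$ wave function has the form $B\Om$. Indeed, the projection of $A\Om$ on $\H_1$ is a smooth function, which by covariance can be made non-zero at any given point. One then uses a partition of unity.

Put $B(f)=\int f(\x)U(0,\x)BU(0,\x)^*d\x$. Then $\|B(f)\Om\|\leq C\|f\|_2$ and, by \eqref{Kx},
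\ben\label{KB}
[K_a,B(f)]=[K,B](f)+2\pi[H,B]\big((x_1-a)f\big)\ .
\een
Fix $B\in\C$ and an integer $n$. A \emph{dilute family} is a family of vectors
\[
\Psi=\sum_\nu c_\nu\,B(f_{\nu1})\cdots B(f_{\nu n_\nu})\Om\ ,\qquad 0\leq n_\nu\leq n\ ,
\]
depending on $\l$, with the following properties.
\begin{itemize}
\item[(D1)] The number of terms is moderate, and $\sum|c_\nu|\leq C$.
\item[(D2)] Each $f_{\nu j}$ is supported in $|\x|\leq C\l$, and $|f_{\nu j}|\leq C\l^{-d/2}$.
\item[(D3)] If $d=1$, the functions in the same monomial have supports at mutual distance at least $\l/C$.
\end{itemize}
For $d\geq2$ the particles may overlap. For any expression of this kind, $\Psi^\circ\in\Gamma$ denotes the vector obtained by replacing $B(f)$ with $a^*(B(f)\Om)$ and $\Om$ with $\Om^\circ$.

\begin{lemma}\label{fock}
Let $\Phi_1,\Phi_2$ be monomials in at most $n$ operators $B_i(f_i)$ applied to $\Om$, with the $B_i$ in a fixed finite subset of $\C$. Assume {\rm (D3)} and $\|f_i\|_2\leq C$. Assume also $\|f_i\|_\infty\leq C\l^{-d/2}$, with at most one exception in each monomial. Then
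\[
(\Phi_1,\Phi_2)=(\Phi_1^\circ,\Phi_2^\circ)+O(\l^{-2})\ .
\]
\end{lemma}
\begin{proof}
Expand $(\Phi_1,\Phi_2)$ into truncated vacuum expectations. By the mass gap and almost locality, their kernels decrease rapidly in the differences of the space variables \cite[Ch. 4, 5]{Ar2}. So a block is bounded by a constant, times the $L^2$ norms of any two of its functions, times the sup norms of the others.

By \eqref{cre}, the blocks of size one and three vanish, and the partitions into pairs add up to $(\Phi_1^\circ,\Phi_2^\circ)$. A block of size at least four is $O(\l^{-d})$. If $d=1$, such a block contains two functions from the same monomial, and it is negligible by (D3).
\end{proof}

Let $E$ be a projection on $\H_1$. We denote by $j_E:\Gamma\to\Gamma\otimes\Gamma$ the isometry that preserves the vacuum and intertwines $a^*(\xi)$ with
\[
a^*(E\xi)\otimes1+1\otimes a^*((1-E)\xi)\ .
\]
Let $E_a$ be the spectral projection of $K_a|_{\H_1}$ for $(0,\infty)$. We put
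\[
j_a=j_{E_a}\ ,\qquad \K_a(\psi)=\big(\psi,d\Gamma(E_aK_a)\psi\big)=\big(j_a\psi,(d\Gamma(K_a)\otimes1)j_a\psi\big)\ .
\]
Thus $\K_0(\psi)$ is the modular energy of the particles in $W$, and $\E(j_0\psi)$ is their von Neumann entropy.

\subsection{States with an empty slab}
Let $\Psi$ be a dilute family, and set
\[
r=\l^{1/9}\ ,\qquad \e=(r/\l)^{1/2}=\l^{-4/9}\ ,\qquad J=2n+1\ .
\]
We divide the space into the \emph{slabs} $ir\leq x_1<(i+1)r$, $-J\leq i<J$, and the two remaining half-spaces. Cut every $f_{\nu j}$ accordingly and expand the products. By (D2), a piece lying in a slab has $L^2$ norm $O(\e)$.

Let $\Psi_0$ be the sum of the terms with no factor in a slab. We group the other terms according to the set $\alpha$ of slabs that they occupy, and write each group as $\e\Psi_\alpha$. The factor $1/\e$ is absorbed, in each monomial, into one piece lying in a slab. Thus
\[
\Psi=\Psi_0+\e\sum_{\alpha\neq0}\Psi_\alpha\ ,
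\]
with a bounded number of terms. Each $\Psi_\alpha$ satisfies (D1) and occupies at most $n$ slabs. Lemma \ref{fock} applies to all its monomials, so $\|\Psi_\alpha\|$ and $\|\Psi_\alpha^\circ\|$ are bounded.

The norms $\|\Psi_\alpha\|_*$ are moderate. This follows from \eqref{KB}, from $\|B(f)\|\leq\|B\|\,\|f\|_1$, and from almost locality.

\begin{lemma}\label{slab}
Let $\Phi=\Psi_\alpha\pm\Psi_\beta$, and let $a$ be the middle of a slab not occupied by $\Psi_\alpha$ or $\Psi_\beta$. Or let $\Phi=\Psi_0$ and $a=0$. Then
\[
\S_a(\Phi)=\K_a(\Phi^\circ)-\E(j_a\Phi^\circ)+O(\l^{-1}\log\l)\ .
\]
\end{lemma}
\begin{proof}
By almost locality, each factor to the right of $a$ is at a negligible distance from $\M_{a+r/4}$. Each factor to the left is at a negligible distance from $\M'_{a-r/4}$. So $\Phi\approx\sum c_iF_iF_i'\Om$, where the $F_i$ are monomials in right factors and the $F'_i$ are monomials in left factors. By \eqref{transl}, Proposition \ref{sep} applies to $\M_a$, and gives
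\[
\S_a(\Phi)\approx\big(\tilde\Phi,(K_a\otimes1)\tilde\Phi\big)-\E(\tilde\Phi)\ ,\qquad\tilde\Phi=\sum c_iF_i\Om\otimes F_i'\Om\ .
\]
Let $\tilde\Phi^\circ\in\Gamma\otimes\Gamma$ be the Fock counterpart of $\tilde\Phi$. By \eqref{KB}, $\l^{-1}K_aF_i\Om$ is a sum of monomials to which Lemma \ref{fock} applies. Hence
\[
\big(\tilde\Phi,(K_a\otimes1)\tilde\Phi\big)=\big(\tilde\Phi^\circ,(d\Gamma(K_a)\otimes1)\tilde\Phi^\circ\big)+O(\l^{-1})\ .
\]
Next, let $G$ and $G'$ be the Gram matrices of the vectors $c_i|c_i|^{-1/2}F_i\Om$ and $|c_i|^{1/2}F_i'\Om$. The Schmidt coefficients of $\tilde\Phi$ are the singular values of $G^{1/2}\,\overline{G'}^{1/2}$. By Lemma \ref{fock} and (D1), $G$ and $G'$ have bounded traces and differ in norm by $O(\l^{-2})$ from their Fock counterparts. Their square roots therefore differ in norm by $O(\l^{-1})$. So $G^{1/2}\,\overline{G'}^{1/2}$ differs from its counterpart by $O(\l^{-1})$ in Hilbert--Schmidt norm, and \eqref{fannes} gives
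\[
\E(\tilde\Phi)=\E(\tilde\Phi^\circ)+O(\l^{-1}\log\l)\ .
\]
Finally, by \eqref{quarter}, the vector $\xi=B(f)\Om$ of a factor satisfies
\ben\label{side}
E_a\xi\approx\xi\quad\text{for a right factor}\ ,\qquad E_a\xi\approx0\quad\text{for a left factor}\ .
\een
So $\tilde\Phi^\circ\approx j_a\Phi^\circ$. Both vectors have moderate Schmidt rank, and their images under $d\Gamma(K_a)\otimes1$ have moderate norm. We may thus replace one with the other.
\end{proof}

\begin{lemma}\label{pairs}
For all $\alpha,\beta$ we have $\S(\Psi_\alpha\pm\Psi_\beta)=\K_0(\Psi^\circ_\alpha\pm\Psi^\circ_\beta)+O(r)$.
\end{lemma}
\begin{proof}
Let $\Phi$ and $a$ be as in the first case of Lemma \ref{slab}. We claim that the vector $\xi$ of each factor satisfies
\[
\|E_aK_a\xi-E_0K\xi\|\leq Cr\ .
\]
If the factor lies in a slab, then $\|K_a\xi\|$ and $\|K\xi\|$ are $O(r)$, by \eqref{KB}. If it lies in the left half-space, \eqref{side} holds both at $a$ and at $0$. Since $\|E_aK_a\xi\|^2\leq\|E_a\xi\|\,\|K_a^2\xi\|$, both terms are negligible. If it lies in the right half-space, we get in the same way
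\[
E_aK_a\xi-E_0K\xi\approx(K_a-K)\xi=-2\pi aH\xi=O(r)\ .
\]
This proves the claim, so $\K_a(\Phi^\circ)=\K_0(\Phi^\circ)+O(r)$. As $\E(j_a\Phi^\circ)=O(\log\l)$, Lemma \ref{slab} gives $\S_a(\Phi)=\K_0(\Phi^\circ)+O(r)$.

Now $\Phi$ occupies at most $2n$ slabs, while there are $2n+1$ slabs on each side of the origin. So the last formula holds for some $a_+>0$ and for some $a_-<0$. We conclude by monotonicity, since $\S_{a_+}(\Phi)\leq\S(\Phi)\leq\S_{a_-}(\Phi)$.
\end{proof}

\subsection{The entropy formula}
We can now remove the empty slab.

\begin{theorem}\label{dilute}
Assume {\rm (BW)} and {\rm (M)}, and let $\Psi$ be a dilute family. Then
\[
\S(\Psi)=\K_0(\Psi^\circ)-\E(j_0\Psi^\circ)+O(\l^{-1/3})\ .
\]
In particular, suppose $\|\Psi^\circ\|=1$. Let $\f$ be the state given by $\Psi/\|\Psi\|$, let $K_+$ be the positive part of $K|_{\H_1}$, and let $\rho$ be the reduced density matrix of $\Psi^\circ$ on the Fock space over $E_0\H_1$. Then, on $\A(W)$,
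\[
S(\f\|\om)=\big(\Psi^\circ,d\Gamma(K_+)\Psi^\circ\big)+{\rm Tr}\,\rho\log\rho+O(\l^{-1/3})\ .
\]
\end{theorem}
\begin{proof}
The Hermitian form $\K_0$ satisfies \eqref{pol} with no error. Subtracting, and using Lemma \ref{pairs}, we obtain
\[
\S(\Psi)-\K_0(\Psi^\circ)=\S(\Psi_0)-\K_0(\Psi_0^\circ)+O(\e r)+O(\e|\log\e|)\ .
\]
By Lemma \ref{slab}, $\S(\Psi_0)-\K_0(\Psi_0^\circ)=-\E(j_0\Psi_0^\circ)+O(\l^{-1}\log\l)$. Since $\|\Psi^\circ-\Psi_0^\circ\|=O(\e)$, \eqref{fannes} gives $\E(j_0\Psi_0^\circ)=\E(j_0\Psi^\circ)+O(\e\log\l)$. The largest error is $\e r=\l^{-1/3}$.

For the second formula, note that $\|\Psi\|^2=1+O(\l^{-2})$ by Lemma \ref{fock}, and that $\K_0(\Psi^\circ)=O(\l)$.
\end{proof}

As an example, let $d\geq2$ and $f_i(\x)=\l^{-d/2}u(\x/\l)e^{i\p_i\cdot\x}$. Here $u$ is bounded with compact support, $\|u\|_2=1$, and the $\p_i$ are distinct momenta at which $B\Om$ does not vanish. Let $\Psi$ be proportional to $\prod_iB(f_i)^{n_i}\Om$, and put $q=\int_{x_1>0}|u|^2$ and $\xi_i=B(f_i)\Om$.

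By \eqref{side}, $E_0\xi_i-B(\chi_{\{x_1>0\}}f_i)\Om\to0$. So the vectors $E_0\xi_i$ and $(1-E_0)\xi_i$ are asymptotically orthogonal to one another, and $\|E_0\xi_i\|^2/\|\xi_i\|^2\to q$. The entropy term thus has the limit
\[
-{\rm Tr}\,\rho\log\rho\ \longrightarrow\ -\sum_i\sum_{k=0}^{n_i}b_{ik}\log b_{ik}\ ,\qquad b_{ik}=\binom{n_i}{k}q^k(1-q)^{n_i-k}\ .
\]
This is the expression found in \cite{CDDS}, now for a half-space and with arbitrary interaction.

\section{Entropy of scattering states}
We say that $\psi\in\Gamma$ is \emph{regular} if it has finitely many non-zero components $\psi_n(\p_1,\dots,\p_n)$, each of class $C_c^\infty$ and vanishing near the diagonals $\p_i=\p_j$. Regular vectors are dense in $\Gamma$.

We recall the following facts from Haag--Ruelle theory \cite{He}, \cite[Ch. 5]{Ar2}. There is an isometry $\psi\mapsto\psi^{\rm out}$ from $\Gamma$ into $\H$ that intertwines the Poincar\'e representations. Let $\xi_1,\dots,\xi_n\in C_c^\infty$ have disjoint supports, and let $B\in\C$ have $B\Om=1$ on these supports. Let $f_{j,t}$ be the function whose Fourier transform $\int e^{-i\p\cdot\x}f_{j,t}(\x)d\x$ is $e^{-itH}\xi_j$. As $t\to+\infty$,
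\ben\label{HR}
e^{-itH}\big(a^*(\xi_1)\cdots a^*(\xi_n)\Om^\circ\big)^{\rm out}=B(f_{1,t})\cdots B(f_{n,t})\Om+O(t^{-\infty})\ .
\een
Moreover $|f_{j,t}|\leq Ct^{-d/2}$. Also, $f_{j,t}(\x)$ decreases rapidly in $t+|\x|$ when $\x/t$ is outside any given neighbourhood of the velocity support of $\xi_j$. For fixed supports, these bounds are uniform on bounded subsets of $C_c^\infty$.

Let $\theta$ be the projection of $\H_1$ onto $p_1>0$. Let $E(t)$ be the spectral projection, for $(0,\infty)$, of $K(t)=K+2\pi tP_1$ on $\H_1$. Note that $E(t)=e^{itH}E_0e^{-itH}$.

\begin{lemma}\label{one}
As $t\to+\infty$, $E(t)\to\theta$ strongly and, for regular $\psi$,
\[
\big(\psi,d\Gamma(E(t)K(t))\psi\big)=2\pi t\,(\psi,d\Gamma(\theta P_1)\psi)+\Re(\psi,d\Gamma(\theta K)\psi)+O(1/t)\ .
\]
\end{lemma}
\begin{proof}
Put $D=K/2\pi$ and $D_t=K(t)/2\pi$. By the Poincar\'e group law,
\[
e^{isD_t}=e^{isD/2}e^{2it\sinh(s/2)P_1}e^{isD/2}\ .
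\]
So $e^{iwD_t/t}\to e^{iwP_1}$ strongly. As $P_1$ has no kernel in $\H_1$, we get $E(t)\to\theta$.

Let the one-particle operators act on the first variable of $\psi_n$, and put
\[
G(s,w)=(e^{-isD/2}\psi_n,e^{iwP_1}e^{isD/2}\psi_n)\ .
\]
This is a Schwartz function that vanishes for large $|s|$. Therefore
\[
(\psi_n,e^{iwD_t/t}\psi_n)=G\big(\tfrac wt,2t\sinh\tfrac w{2t}\big)=G(0,w)+\tfrac wt\,\partial_sG(0,w)+O\big(t^{-2}w^2(1+w^2)^{-1}\big)\ ,
\]
where $\Re\,\partial_sG(0,w)=-\Re(\psi_n,\sin(wP_1)D\psi_n)$. We now use
\[
|x|=\frac1\pi\int_\RR\frac{1-\cos wx}{w^2}\,dw\ ,\qquad {\rm sgn}\,x=\frac1\pi\int_\RR\frac{\sin wx}{w}\,dw\ ,
\]
and obtain
\[
(\psi_n,|D_t|\psi_n)=t(\psi_n,|P_1|\psi_n)+\Re(\psi_n,{\rm sgn}(P_1)D\psi_n)+O(1/t)\ .
\]
The lemma follows, because $E(t)K(t)=\pi(D_t+|D_t|)$.
\end{proof}

\begin{theorem}\label{scatt}
Assume {\rm (BW)} and {\rm (M)}. Let $\psi$ be a regular unit vector, $\f$ the state given by $\psi^{\rm out}$, and $\rho$ the reduced density matrix of $\psi$ on the Fock space over $\theta\H_1$. The relative entropy on $\A(W+te_0)$ is finite and, as $t\to+\infty$,
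\[
S(\f\|\om)=2\pi t\,(\psi,d\Gamma(\theta P_1)\psi)+\Re(\psi,d\Gamma(\theta K)\psi)+{\rm Tr}\,\rho\log\rho+o(1)\ .
\]
The same holds for $\psi^{\rm in}$ as $t\to-\infty$, with $\theta$ replaced by $1-\theta$.
\end{theorem}
\begin{proof}
By a partition of unity and Fourier series, we can write
\ben\label{series}
\psi=\sum_{\nu=1}^\infty c_\nu\,a^*(\xi_{\nu1})\cdots a^*(\xi_{\nu n_\nu})\Om^\circ\ ,\qquad n_\nu\leq n\ .
\een
Here $c_\nu$ decreases rapidly, the $\xi_{\nu j}$ lie in a bounded subset of $C_c^\infty$, and the factors of each monomial are supported in disjoint closed cubes taken from a finite list. (To make the $\xi_{\nu j}$ bounded, absorb the square root of each Fourier coefficient into them.)

Take $\l=t$ and keep the terms with $\nu\leq t$. Apply \eqref{HR}, and restrict each $f_{\nu j,t}$ to $t$ times a small neighbourhood of the velocities of its cube. We obtain a dilute family $\Psi_t$, with
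\[
\Psi_t\approx e^{-itH}\psi^{\rm out}\ ,\qquad \Psi_t^\circ\approx\Gamma(e^{-itH})\psi\ .
\]
We check that $\|\psi^{\rm out}\|_*<\infty$. The vector $\psi^{\rm out}$ is smooth, because $\psi$ is. By almost locality, $\psi^{\rm out}\approx e^{itH}\Psi_t\approx A_t\Om$, where $A_t$ has moderate norm and is localised in the double cone of radius $Ct$. For large $R$ we take $t=R/C$, so that $A_t\in\M_{-R}$. This gives the required bound.

By \eqref{transl}, $\|e^{-itH}\psi^{\rm out}\|_*$ is moderate. By Lemmas \ref{tail} and \ref{mean}, the relative entropy $\S(e^{-itH}\psi^{\rm out})$ on $\A(W+te_0)$ is finite and differs negligibly from $\S(\Psi_t)$. Theorem \ref{dilute} then shows that it equals
\[
\K_0(\Psi_t^\circ)-\E(j_0\Psi_t^\circ)+o(1)\ .
\]
We have $\K_0(\Psi_t^\circ)\approx(\psi,d\Gamma(E(t)K(t))\psi)$, which is computed in Lemma \ref{one}.

Up to a unitary on each tensor factor and a negligible vector, $j_0\Psi_t^\circ$ equals $j_{E(t)}\psi$, which converges to $j_\theta\psi$. So each Schmidt coefficient converges. The first $q$ terms of $j_0\Psi^\circ_t$ have Schmidt rank at most $2^nq$, and the rest has norm $O(q^{-\infty})$ uniformly in $t$. Hence the Schmidt coefficients decrease rapidly, uniformly in $t$. By dominated convergence, $\E(j_0\Psi_t^\circ)\to\E(j_\theta\psi)=-{\rm Tr}\,\rho\log\rho$.

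The incoming case is proved in the same way.
\end{proof}

The leading term requires no regularity.

\begin{corollary}
Let $\Psi=\psi^{\rm out}$ be any scattering state with finite mean energy, such that $\S(\Psi)$ and $\S'(\Psi)$ are finite. Then
\[
\lim_{t\to+\infty}t^{-1}\S_{te_0}(\Psi)=2\pi\,(\psi,d\Gamma(\theta P_1)\psi)\ .
\]
\end{corollary}
\begin{proof}
By Lemma \ref{polar}, the vectors with finite $H$, $\S$ and $\S'$ form a linear space. It contains the regular scattering states, by the above proof and its mirror image for $\M'$. On this space, \eqref{sum} gives $|\S_{te_0}(\Phi)-\S(\Phi)|\leq2\pi t(\Phi,H\Phi)$.

Given $\e>0$, write $\Psi=\Psi_0+\e\Psi_1$, with $\Psi_0$ a regular scattering state and $\|(H+1)^{1/2}\Psi_1\|\leq1$. Applying \eqref{pol} to $\S_{te_0}$ and to $\S$, we get
\[
\S_{te_0}(\Psi)-\S(\Psi)=\S_{te_0}(\Psi_0)-\S(\Psi_0)+O(\e t)+O(1)\ .
\]
Divide by $t$, use Theorem \ref{scatt} for $\Psi_0$, and let $\e\to0$.
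\end{proof}

To see the effect of the interaction, let $d=1$ and use the rapidity $\beta$, so that $K=2\pi i\partial_\beta$. Consider two incoming particles with normalised wave functions $\xi_1\in C_c^\infty(0,\infty)$ and $\xi_2\in C_c^\infty(-\infty,0)$. Suppose that they scatter elastically, with a smooth phase $e^{i\delta(\beta_1-\beta_2)}$. The state is then regular at both ends.

As $t\to-\infty$ the entropy term is zero. As $t\to+\infty$, Theorem \ref{scatt} gives
\begin{multline*}
S(\f\|\om)=\big(\xi_1,(K+2\pi tP_1)\xi_1\big)-2\pi\iint\delta'(\beta_1-\beta_2)|\xi_1(\beta_1)\xi_2(\beta_2)|^2d\beta_1d\beta_2\\
+{\rm Tr}\,\rho\log\rho+o(1)\ ,
\end{multline*}
where
\[
\rho(\beta,\beta')=\xi_1(\beta)\overline{\xi_1(\beta')}\int e^{i\delta(\beta-\gamma)-i\delta(\beta'-\gamma)}|\xi_2(\gamma)|^2d\gamma\ .
\]
The second term comes from the time delay. The third is minus the entanglement produced in the collision. It vanishes only if $\delta''(\beta_1-\beta_2)=0$ wherever $\xi_1(\beta_1)\xi_2(\beta_2)\neq0$.

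\section{Concluding remarks}
Theorem \ref{coh} is exact, while Theorems \ref{dilute} and \ref{scatt} are asymptotic. We do not have a formula for a non-coherent state during a collision. The constant term in Theorem \ref{scatt} is obtained only for regular wave functions, so its use for both signs of $t$ depends on the smoothness of the $S$-matrix. We have verified the canonical property in the $P(\phi)_2$ models only at weak coupling.

Proposition \ref{sep} makes no reference to particles and only needs a mass gap. It may thus apply to bound states and to solitons. Massless particles would need a substitute for the exponential estimate \eqref{clus}. For a double cone, the entropy term should be the same, but the energy term requires information on a modular Hamiltonian that is not geometric.

\end{document}
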